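\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A single-scale proof of Sznitman's conjecture]{A single-scale proof of Sznitman's conjecture about ballistic RWRE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random walk in random environment, ballisticity conditions.}
\subjclass[2010]{60K37, 82D30, 82C41.}

\begin{abstract}
Sznitman's conditions $(T)$ and $(T')$ ask that a random walk in a uniformly
elliptic i.i.d.\ environment on $\mathbb Z^d$, $d\ge2$, leave wide slabs
through the back with exponentially, respectively stretched exponentially,
small probability. Guerra and Ram\'\i rez showed that $(T')$ implies $(T)$ by
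an induction on scales which rests on Sznitman's atypical quenched exit
estimates. We give a short, self-contained proof which uses a single scale.
The maxima of the quenched exit probability over translates of a cone satisfy,
as an inequality, the recursion of a one-dimensional walk. This bounds the
exit probability by products along directed paths, and a union bound ends the
proof. The argument derives $(T)$ directly from a decay of order
$o(L^{-2d-1})$, so it also gives the equivalence of all the conditions
$(T)_\gamma$, $\gamma\in(0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the quantitative theory of random walk in random environment on
$\mathbb Z^d$, $d\ge2$, starts from an assumption on backtracking. One runs the
walk from the middle of a slab of width $2L$ and asks how fast the probability
of leaving through the back side tends to zero, for an open set of normal
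directions. Sznitman \cite{Sz01,Sz02} called $(T)_\gamma$ a decay of order
$e^{-cL^\gamma}$, wrote $(T)$ for the case $\gamma=1$, and wrote $(T')$ for
the validity of $(T)_\gamma$ for every $\gamma<1$. For uniformly elliptic
i.i.d.\ environments he deduced from $(T')$ a law of large numbers with non-zero
velocity and a central limit theorem, and he conjectured that all these
conditions coincide.

The conjecture was settled in stages. The implication
$(T)_\gamma\Rightarrow(T')$ was obtained by Sznitman \cite{Sz02} for
$\gamma>1/2$, and by Drewitz and Ram\'\i rez for a larger range of $\gamma$
\cite{DR11} and for all $\gamma$ when $d\ge4$ \cite{DR12}. Berger, Drewitz and
Ram\'\i rez \cite{BDR14} proved it in general, and showed that a polynomial
decay of degree $15d+5$ is enough. Their criterion was extended to mixing
environments in \cite{GVV19}, and a preprint of Guerra \cite{G20} lowers the
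degree to $d-1$. The remaining implication $(T')\Rightarrow(T)$ is the theorem
of Guerra and Ram\'\i rez \cite{GR20}, which followed their almost exponential
bound \cite{GR15}. All of these proofs rely on multiscale renormalization.
More recently, the preprint \cite{O26} has presented a proof that directional
transience implies ballisticity. Its main theorem concerns the velocity rather
than exponential decay, and we do not use it.

In this article we give an elementary proof of the theorem of Guerra and
Ram\'\i rez. The lattice is coarse grained once, at a scale which does not
depend on the width of the slab, and no earlier result on random walk in random
environment is invoked. Since only a polynomial decay is needed as input, the
same proof gives the whole of Sznitman's conjecture.

Section \ref{sectiontwo} contains the definitions, the statement, and a
comparison with the earlier method. The proof is in Section
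\ref{sectionthree}.

\section{Notation and results}
\label{sectiontwo}

Let $e_1,\ldots,e_d$ be the canonical basis of $\mathbb R^d$, let
$U:=\{\pm e_1,\ldots,\pm e_d\}$, and write $|\cdot|_2$ and $|\cdot|_\infty$ for
the Euclidean and the maximum norm. An {\it environment} $\omega$ assigns to
each $x\in\mathbb Z^d$ a probability vector $\omega(x)=(\omega(x,e))_{e\in U}$.
Under the {\it quenched law} $P_{x,\omega}$, the walk $(X_n)_{n\ge0}$ is the
Markov chain which starts at $x$ and jumps from $y$ to $y+e$ with probability
$\omega(y,e)$. The environment has a law $\mathbb P$, with expectation
$\mathbb E$, and $P_x[\,\cdot\,]:=\mathbb E\left[P_{x,\omega}[\,\cdot\,]\right]$
is the {\it annealed law}. We always assume that the vectors $\omega(x)$ are
i.i.d.\ and {\it uniformly elliptic}: for some $\kappa>0$, almost surely
$\omega(x,e)\ge\kappa$ for all $x$ and $e$. Only environments obeying this
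bound will be considered.

For $v\in\mathbb S^{d-1}$, $t\in\mathbb R$ and $L>0$ put
\begin{gather*}
T^v_t:=\inf\{n\ge0:X_n\cdot v\ge t\},\qquad
\tilde T^v_t:=\inf\{n\ge0:X_n\cdot v\le t\},\\
\psi_v(L):=P_0\left[\tilde T^v_{-L}<T^v_L\right].
\end{gather*}
Given $\ell\in\mathbb S^{d-1}$ and $\gamma\in(0,1]$, condition
$(T)_\gamma|\ell$ holds if
$$
\limsup_{L\to\infty}L^{-\gamma}\log\psi_v(L)<0
$$
for every $v$ in some open neighborhood of $\ell$ in $\mathbb S^{d-1}$.
Condition $(T)|\ell$ is $(T)_1|\ell$, and $(T')|\ell$ means that
$(T)_\gamma|\ell$ holds for each $\gamma\in(0,1)$.

\medskip

\begin{theorem}
\label{theoremmain}
Let $d\ge2$ and let the environment be i.i.d.\ and uniformly elliptic. Let
$O\subset\mathbb S^{d-1}$ be an open set such that
\begin{equation}
\label{hypothesis}
\lim_{L\to\infty}L^{2d+1}\psi_v(L)=0\qquad\mbox{for every }v\in O.
\end{equation}
Then for every $\ell\in O$ and every $b>0$,
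\begin{equation}
\label{conclusion}
\limsup_{r\to\infty}\frac1r\log P_0\left[\tilde T^\ell_{-br}<T^\ell_r\right]<0.
\end{equation}
In particular, for any direction $\ell$, condition $(T')|\ell$ implies
$(T)|\ell$, and both are equivalent to $(T)_\gamma|\ell$ for any one
$\gamma\in(0,1)$.
\end{theorem}

\medskip

The last sentence follows from the case $b=1$, because $(T)_\gamma|\ell$ gives
(\ref{hypothesis}) on a neighborhood of $\ell$. We have defined the conditions
with symmetric slabs, as in \cite{GR20}. They are often defined with all ratios
$b>0$ instead. The theorem covers both conventions, since it assumes only
symmetric slabs and concludes for every $b$. We have not tried to optimize the
exponent $2d+1$.

To explain the proof, recall that on $\mathbb Z$ the probability $u(x)$ of
leaving an interval on the left, starting from $x$, satisfies
\begin{equation}
\label{onedim}
u(x)-u(x+1)=\rho(x)\left(u(x-1)-u(x)\right),\qquad
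\rho(x)=\frac{\omega(x,-1)}{\omega(x,1)}.
\end{equation}
It is therefore governed by products of the ratios $\rho$, as in Solomon's work
\cite{So75}. Sznitman \cite{Sz02} carried this over to $d\ge2$ by replacing
sites with parallel layers, and $\rho$ with the worst ratio of backward to
forward exit probabilities in a layer. A wide enough layer of fixed thickness
will typically contain a bad spot, so the thickness has to grow with the slab.
This leads to an induction on scales, which loses something at each step.
Guerra and Ram\'\i rez \cite{GR20} made the losses summable by decoupling
adjacent layers. For this they used the atypical quenched exit estimates
of \cite{Sz01,Sz02}, together with the bound on lateral exits of \cite{Sz02}.

Here we maximize the exit probability $u$ itself instead of the ratio, and we do
it over cones instead of layers. The maxima satisfy an inequality of the form
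(\ref{onedim}), in which the ratio is evaluated {\it only where the maximum is
attained}. Iterating it produces a path of coarse grained sites. The path does
not repeat a site, because the maximum increases strictly along it. It is
directed after a shear, because of the shape of the cones. So we do not need
whole layers to be free of bad spots. It is enough that no directed path meets
many of them, and this follows by counting.

Several ingredients have precedents. The ratio $\rho$ attached to a box, and the
use of finitely many nearby directions to confine the walk, come from
\cite{Sz01,Sz02}. Cones were used for this model in \cite{Si07}, among others,
to build renewal times. Following a maximizer from box to box is familiar from
Anderson localization \cite{DK89}. Our paths resemble the dual paths of
Lipschitz percolation \cite{DDGHS10}, and we count them by the usual first
moment bound for directed last passage percolation with sparse weights (see for
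example \cite{M04}). The step which we believe to be new is Proposition
\ref{propchain}.

\section{Proof of Theorem \ref{theoremmain}}
\label{sectionthree}

In Section \ref{sectionseed} we turn the hypothesis on slabs into an estimate on
one finite box of size of order $L$. In Section \ref{sectionrecursion} we prove
the recursion over cones in a fixed environment. In Section \ref{sectionfinal}
we choose $L$ and average over the environment.

\subsection{Seed estimate}
\label{sectionseed}

Fix $\ell\in O$ and $b>0$. Take $e_*\in U$ with $e_*\cdot\ell>0$. Replacing $O$
by a smaller neighborhood of $\ell$, we may assume that $e_*\cdot v>0$ for all
$v\in O$. Choose a basis $\ell_1,\ldots,\ell_d$ of $\mathbb R^d$, made of
elements of $O$, such that
\begin{equation}
\label{basis}
\ell=a(\ell_1+\cdots+\ell_d)\qquad\mbox{for some }a>0.
\end{equation}
For instance, take an orthonormal basis $f_1,\ldots,f_d$ with sum
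$\sqrt d\,\ell$ and normalize the vectors $\ell+\eta f_i$, with $\eta>0$ small.
Next choose $\varepsilon\in(0,1)$ so small that the finite set
$$
V:=\{\ell_1,\ldots,\ell_d\}\cup
\left\{\frac{\ell_i+\varepsilon e}{|\ell_i+\varepsilon e|_2}:
1\le i\le d,\ e\in U\right\}
$$
is contained in $O$, and fix an integer $K\ge4/\varepsilon$. The constants
$c_1,c_2,c_3$ below depend only on $d$, $\kappa$, $b$ and these choices.

For an integer $L\ge1$ define the box
$$
B:=\left\{x\in\mathbb Z^d:\ |x|_\infty<KL\ \mbox{ and }\ x\cdot v>-L
\mbox{ for all }v\in V\right\}
$$
and the time $\sigma:=\inf\{n\ge0:X_n-X_0\notin B\}$, which is almost surely
finite by ellipticity. We say that the walk {\it backtracks} if
$(X_\sigma-X_0)\cdot v\le-L$ for some $v\in V$, and we put
$$
q(x):=P_{x,\omega}\left[\mbox{the walk backtracks}\right].
$$
This random variable depends only on the environment in $x+B$.

\medskip

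\begin{lemma}[Seed estimate]
\label{lemmaseed}
Let $x\in\mathbb Z^d$ and $1\le i\le d$.
\begin{itemize}
\item[(a)] Under $P_{x,\omega}$ we have $(X_n-x)\cdot\ell_i\ge-2L$ for all
$n\le\sigma$. If the walk does not backtrack, then
$(X_\sigma-x)\cdot\ell_i\ge2L$.
\item[(b)] $1-q(x)\ge\kappa^{KL}$.
\item[(c)] $\mathbb E[q(x)]\le(2KL)^d\sum_{v\in V}\psi_v(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
By translation we may take $x=0$.

(a) The first claim holds because $\ell_i\in V$ and a step has length $1\le L$.
If the walk does not backtrack, then $|X_\sigma|_\infty=KL$, so that
$X_\sigma\cdot e=-KL$ for some $e\in U$. Moreover
$X_\sigma\cdot(\ell_i+\varepsilon e)>-L|\ell_i+\varepsilon e|_2\ge-2L$. Hence
$X_\sigma\cdot\ell_i\ge\varepsilon KL-2L\ge2L$.

(b) A walk whose first $KL$ steps equal $e_*$ does not backtrack.

(c) Fix $v\in V$ and suppose that $X_\sigma\cdot v\le-L$. Let $y$ maximize
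$y\cdot v$ among $X_0,\ldots,X_{\sigma-1}$. Then $y\in B$ and $y\cdot v\ge0$.
So after the first visit to $y$, the projection of the walk on $v$ falls by at
least $L$ before it rises above $y\cdot v$. A union bound over $y$ and the
strong Markov property at the first visit to $y$ give
$$
P_{0,\omega}\left[X_\sigma\cdot v\le-L\right]\le
\sum_{y\in B}P_{y,\omega}\left[\tilde T^v_{y\cdot v-L}<T^v_{y\cdot v+L}\right].
$$
Each term on the right has expectation $\psi_v(L)$, and $|B|\le(2KL)^d$. It
remains to sum over $v\in V$.
\end{proof}

\subsection{Recursion over cones}
\label{sectionrecursion}

Order $\mathbb Z^d$ coordinatewise and let $\one:=(1,\ldots,1)$. To each
$z\in\mathbb Z^d$ we attach a {\it cell} and a {\it cone},
\begin{gather*}
Q_z:=\left\{x\in\mathbb Z^d:\ 2L(z\cdot e_i)\le x\cdot\ell_i<2L(z\cdot e_i+1)
\mbox{ for all }i\right\},\\
C_z:=\left\{x\in\mathbb Z^d:\ 2L(z\cdot e_i)\le x\cdot\ell_i
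\mbox{ for all }i\right\}=\bigcup_{y\ge z}Q_y.
\end{gather*}
Since the $\ell_i$ form a basis, $|Q_z|\le c_1L^d$. Define
$$
\rho(z):=\max_{x\in Q_z}\frac{q(x)}{1-q(x)},
$$
with $\rho(z):=0$ if $Q_z$ is empty. By Lemma \ref{lemmaseed}(b) we have
$\rho(z)\le\kappa^{-KL}$.

Given $r>2adL/b$, let $N\ge1$ be the largest integer with $2adLN<br$. Then
$br\le4adLN$. By (\ref{basis}), every $x\in C_z$ satisfies
$x\cdot\ell\ge2aL(z\cdot\one)$, and therefore
\begin{align}
\label{back}
x\cdot\ell>-br\ \mbox{ on }C_z,&\qquad\mbox{if }z\ge-N\one,\\
\label{front}
x\cdot\ell\ge r\ \mbox{ on }C_z,&\qquad\mbox{if }z\cdot\one\ge2dN/b.
\end{align}
Put $A:=d+\lceil2d/b\rceil$. A {\it chain} is a sequence $y_1,\ldots,y_N$ of
{\it distinct} points of $\mathbb Z^d$ such that the sheared points
$w_k:=y_k+k\one$ satisfy
\begin{equation}
\label{chain}
0\le w_1\le w_2\le\cdots\le w_N\le AN\one.
\end{equation}
The set of chains is finite, non-empty and deterministic.

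\medskip

\begin{proposition}
\label{propchain}
In every environment,
$$
P_{0,\omega}\left[\tilde T^\ell_{-br}<T^\ell_r\right]\le
AN\max_{\rm chains}\ \prod_{k=1}^N\rho(y_k).
$$
\end{proposition}

\begin{proof}
In Step 0 we define the maxima over cones, in Step 1 we prove the analogue of
(\ref{onedim}), and in Step 2 we iterate it.

\medskip

\noindent{\it Step 0: maxima over cones.}
For $x,z\in\mathbb Z^d$ put
\begin{gather*}
u(x):=P_{x,\omega}\left[\tilde T^\ell_{-br}<T^\ell_r\right],\\
h(z):=\max_{x\in C_z}u(x),\qquad g(z):=h(z)-h(z+\one).
\end{gather*}
The maximum is attained, since $u$ vanishes where $x\cdot\ell\ge r$, and by
(\ref{basis}) only finitely many $x\in C_z$ have $x\cdot\ell<r$. The function
$h$ is non-increasing, so $0\le g\le h\le1$. By (\ref{front}) we have
$h(AN\one)=0$, whence
\begin{equation}
\label{telescope}
u(0)\le h(0)=\sum_{j=0}^{AN-1}g(j\one).
\end{equation}
Note also that
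\begin{equation}
\label{subharmonic}
u(x)\le\sum_{e\in U}\omega(x,e)u(x+e)\qquad\mbox{whenever }x\cdot\ell>-br.
\end{equation}
Indeed, equality holds by the Markov property if $x\cdot\ell<r$, and otherwise
$u(x)=0$.

\medskip

\noindent{\it Step 1: the one-dimensional inequality.}
We claim that for each $z\ge-(N-1)\one$ there is a $y\in\mathbb Z^d$ such that
\begin{equation}
\label{onestep}
y\ge z,\qquad h(y)=h(z),\qquad g(z)\le\rho(y)\,g(y-\one).
\end{equation}
Let $x$ maximize $u$ on $C_z$, and let $y\ge z$ be such that $x\in Q_y$. As
$x\in C_y\subset C_z$, we have $u(x)=h(y)=h(z)$. Together with
$h(y+\one)\le h(z+\one)$, this gives $g(z)\le g(y)$.

Now start the walk at $x$. By Lemma \ref{lemmaseed}(a), it stays in
$C_{y-\one}$ up to and including time $\sigma$, and $X_\sigma\in C_{y+\one}$
unless it backtracks. Since $y-\one\ge-N\one$, it follows from (\ref{back}) and
(\ref{subharmonic}) that $u(X_{n\wedge\sigma})$ is a bounded submartingale.
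Hence
$$
h(y)=u(x)\le E_{x,\omega}\left[u(X_\sigma)\right]\le
(1-q(x))\,h(y+\one)+q(x)\,h(y-\one).
$$
This can be rewritten as $(1-q(x))\,g(y)\le q(x)\,g(y-\one)$, and
(\ref{onestep}) follows.

\medskip

\noindent{\it Step 2: iteration.}
Let $j\ge0$ be such that $g(j\one)>0$, and put $z_1:=j\one$. For
$k=1,\ldots,N$ in turn, let $y_k$ be the point given by Step 1 for $z=z_k$, and
put $z_{k+1}:=y_k-\one$. Step 1 does apply, because $z_k\ge-(k-1)\one$ by
induction. The inequalities $g(z_k)\le\rho(y_k)g(z_{k+1})$ show that every
$g(z_k)$ is positive and, since $g\le1$, that
$$
g(j\one)\le\prod_{k=1}^N\rho(y_k).
$$
In view of (\ref{telescope}), it only remains to check that $y_1,\ldots,y_N$ is
a chain. The points are distinct because, for $k<N$,
$$
h(y_{k+1})=h(z_{k+1})=h(y_k)+g(z_{k+1})>h(y_k).
$$
From $y_1\ge0$ and $y_{k+1}\ge y_k-\one$ we get $0\le w_1\le\cdots\le w_N$.
Finally $h(y_N)=h(z_N)\ge g(z_N)>0$, so (\ref{front}) forces
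$y_N\cdot\one<2dN/b$. The coordinates of $w_N$ are thus non-negative with sum
less than $AN$, which completes (\ref{chain}).
\end{proof}

\subsection{Final step: counting chains}
\label{sectionfinal}

Call $z\in\mathbb Z^d$ {\it bad} if $\rho(z)>1/2$, that is, if $q(x)>1/3$ for
some $x\in Q_z$. By Markov's inequality and Lemma \ref{lemmaseed}(c), each $z$
is bad with probability at most
$$
p_L:=3c_1(2K)^dL^{2d}\sum_{v\in V}\psi_v(L).
$$
As $V$ is a finite subset of $O$, hypothesis (\ref{hypothesis}) gives
\begin{equation}
\label{small}
\lim_{L\to\infty}L^{d+1}p_L=0.
\end{equation}

Let $R:=dK+1$, and divide $\mathbb Z^d$ into its $R^d$ {\it classes} modulo
$R\mathbb Z^d$. The variable $\rho(z)$ depends only on the environment in
$Q_z+B$. If $y\ne z$ are in the same class, then for some $i$ the projections of
$Q_y$ and $Q_z$ on $\ell_i$ are at least $2L(R-1)=2dKL$ apart. Since
$|x\cdot\ell_i|<dKL$ on $B$, the sets $Q_y+B$ and $Q_z+B$ are disjoint. So the
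variables $\rho(z)$, for $z$ in any one class, are independent.

Define $\delta=\delta(L)\in(0,1/2)$ by
$$
\left(2\kappa^{-KL}\right)^{R^d\delta}=\sqrt2,
$$
so that $1/\delta\le c_2L$, and put $m:=\lceil\delta N\rceil$. Let $G$ be the
event that no chain contains $m$ bad points of the same class. On $G$ each chain
has at most $R^d(m-1)\le R^d\delta N$ bad points. As $\rho\le\kappa^{-KL}$ at
these points and $\rho\le1/2$ at the others, on $G$ every chain satisfies
\begin{equation}
\label{product}
\prod_{k=1}^N\rho(y_k)\le2^{-N}\left(2\kappa^{-KL}\right)^{R^d\delta N}=2^{-N/2}.
\end{equation}

To bound $\mathbb P[G^c]$ we count the subsequences
$(y_{k_1},\ldots,y_{k_m})$, $k_1<\cdots<k_m$, of all chains. Such a subsequence
is determined by the points $(k_j,w_{k_j})\in\{0,\ldots,AN\}^{d+1}$,
$1\le j\le m$. By (\ref{chain}), each of the $d+1$ coordinates of these points
is non-decreasing in $j$. The number of non-decreasing sequences of length $m$
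in $\{0,\ldots,AN\}$ is
$$
\binom{AN+m}{m}\le\left(\frac{3(AN+m)}{m}\right)^m
\le\left(\frac{3A}{\delta}+3\right)^m\le(c_3L)^m.
$$
So there are at most $(c_3L)^{(d+1)m}$ subsequences. The points of a subsequence
are distinct, so if they lie in one class, they are all bad with probability at
most $p_L^m$. Therefore
$$
\mathbb P[G^c]\le\left((c_3L)^{d+1}p_L\right)^m.
$$

By (\ref{small}) we can now fix $L$, independently of $r$, such that
$(c_3L)^{d+1}p_L\le1/2$. Then $\mathbb P[G^c]\le2^{-\delta N}$, and Proposition
\ref{propchain} together with (\ref{product}) gives
$$
P_0\left[\tilde T^\ell_{-br}<T^\ell_r\right]\le AN\,2^{-N/2}+2^{-\delta N}.
$$
Since $N/r\to b/(2adL)>0$ as $r\to\infty$, this proves (\ref{conclusion}) and
Theorem \ref{theoremmain}. \qed

\end{document}
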